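# Augmented Sparsifiers for Generalized Hypergraph Cuts via Threshold Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Kleinberg, and Veldt proved that a hypergraph cut function with submodular cardinality-based splitting functions can be $(1+\varepsilon)$-approximated by cuts in a directed graph that spends $O(\varepsilon^{-1}|e|\log|e|)$ edges on each hyperedge $e$. Their proof approximates a concave curve by a lower envelope of lines and then converts the envelope into graph gadgets. We give a simpler proof that uses neither curves nor envelopes. A telescoping sum writes the splitting function exactly as a sum of gadgets. We round the threshold of each gadget upward and merge the gadgets whose thresholds coincide. Rounding to averages instead gives short proofs of two stronger bounds: $O(\varepsilon^{-1/2}|e|\log|e|)$ edges in general, and $O(\varepsilon^{-1/2}|e|)$ edges for the clique splitting function.

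## 1 Introduction

A bipartition can divide a hyperedge in many ways, and applications often charge differently for them. In a hypergraph $\mathcal H=(V,\mathcal E)$, this is expressed by giving each hyperedge $e$ a *splitting function* $\mathbf w_e\colon 2^e\to\mathbb R_{\ge0}$ and setting

$$\mathbf{cut}_{\mathcal H}(S)=\sum_{e\in\mathcal E}\mathbf w_e(S\cap e)\qquad(S\subseteq V).$$

We call $\mathbf w_e$ *submodular cardinality-based* (SCB) if it is submodular, depends only on the size of its argument, and satisfies $\mathbf w_e(A)=\mathbf w_e(e\setminus A)$ and $\mathbf w_e(\emptyset)=0$. Hyperedges with fewer than two nodes then cost nothing, so we discard them.

Cut problems with SCB splitting functions can be solved by reduction to directed graphs [5, 10]. The standard exact reductions use up to $\Theta(|e|^2)$ edges per hyperedge. Far fewer suffice if a small relative error is allowed, and the purpose of this paper is to give an elementary reason why.

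### 1.1 Sparse Hypergraph-to-Graph Reductions

Let $\hat G$ be a weighted directed graph on $V\cup\mathcal A$, where $\mathcal A$ is a set of auxiliary nodes. Write $\mathbf{dircut}_{\hat G}(U)$ for the total weight of the edges leaving $U$, and define

$$\mathbf{cut}_{\hat G}(S)=\min_{T\subseteq\mathcal A}\mathbf{dircut}_{\hat G}(S\cup T).$$

Following Benson, Kleinberg, and Veldt [1], we call $\hat G$ an *$\varepsilon$-augmented cut sparsifier* for $\mathcal H$ if

$$\mathbf{cut}_{\mathcal H}(S)\le\mathbf{cut}_{\hat G}(S)\le(1+\varepsilon)\,\mathbf{cut}_{\mathcal H}(S)\qquad\text{for all }S\subseteq V.\tag{1}$$

Their main theorem is the following.

**Theorem 1.1** ([1, Theorem 1.1]). *Let $0<\varepsilon\le1$. Every hypergraph with SCB splitting functions has an $\varepsilon$-augmented cut sparsifier with $O(|V|+\frac1\varepsilon\sum_{e}\log|e|)$ nodes and $O(\frac1\varepsilon\sum_e|e|\log|e|)$ edges.*

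The sparsifier is assembled from *CB-gadgets* [10]. A CB-gadget with *weight* $a$ and *threshold* $b$ is a small graph that imposes the penalty $a\min\{|A|,|e\setminus A|,b\}$ on $A\subseteq e$. A family of gadgets *$\varepsilon$-models* $\mathbf w_e$ if its total penalty always lies between $\mathbf w_e(A)$ and $(1+\varepsilon)\mathbf w_e(A)$.

### 1.2 The Present Work: A Direct Construction

We prove Theorem 1.1 through an explicit form of [1, Theorems 1.2 and 4.1] that holds for every $\varepsilon\ge0$.

**Theorem 1.2.** *Let $\varepsilon\ge0$, $k\ge2$, and $r=\lfloor k/2\rfloor$. Every SCB splitting function on $k$ nodes is $\varepsilon$-modeled by at most*

$$\min\{r,\ 1+\log_{1+\varepsilon}r\}$$

*CB-gadgets, where the bound means $r$ if $\varepsilon=0$. Their weights and thresholds can be computed in $O(k)$ arithmetic operations.*

Sections 2 and 3 contain the complete proofs of both theorems and use no outside results. The rest of the paper applies the same method to other bounds from [1].

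**Theorem 1.3.** *Let $\varepsilon>0$ and $k\ge2$.*

1. *Every SCB splitting function on $k$ nodes is $\varepsilon$-modeled by at most $\lceil\varepsilon^{-1/2}\rceil\log_2k$ CB-gadgets.*
2. *The clique splitting function $|A|\cdot|e\setminus A|$ is $\varepsilon$-modeled by at most $1+\sqrt{2/\varepsilon}$ CB-gadgets.*

Part 1 lets us replace $1/\varepsilon$ by $1/\sqrt\varepsilon$ in Theorem 1.1. Part 2 removes a factor of $\log\log\frac1\varepsilon$ from [1, Theorem 4.5]. Appendix A treats splitting functions that are not symmetric.

### 1.3 Our Approach: Decompose First, Then Round

**Earlier arguments.** The proof in [1] extends the penalties to a concave function of a real variable. Following Magnanti and Stratila [6], it approximates that function by supporting lines at geometrically spaced points. It then recovers gadgets from a lower envelope of lines, using a correspondence between piecewise linear functions and gadget families [1, Lemmas 3.1 and 3.2]. The later paper [9] also takes this route.

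The closest argument we know comes from buy-at-bulk network design. Building on Goel and Estrin [3], Goel and Post [4, Section 2] approximate a nondecreasing concave $f$ with $f(0)=0$ by a combination of the functions $\min\{x,(1+\varepsilon)^t\}$. They bound the growth of $f$ between grid points, interpolate $f$ on the grid, and decompose the concave interpolant according to its changes of slope. After rescaling, this could also be combined with CB-gadgets to prove Theorem 1.1.

**Reversing the order.** Each of these arguments constructs an approximating curve, estimates its error, and only then decomposes it. We decompose the original penalties, at the integers, where the decomposition is a telescoping sum. After that, the only object left to approximate is a single number, the threshold $j$. The whole error analysis is the observation that

$$j\le u\le(1+\varepsilon)j\quad\Longrightarrow\quad\min\{i,j\}\le\min\{i,u\}\le(1+\varepsilon)\min\{i,j\}\qquad(i\ge0).\tag{2}$$

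No real extension, growth estimate, approximating curve, or conversion from curves to gadgets is needed.

The ingredients are not ours. The gadget is from [10], exact decompositions into truncated linear functions appear in [5, 8, 10], and geometrically spaced thresholds appear in [3, 4]. Our simplification is to round the terms of the exact decomposition directly.

## 2 Exact Modeling with CB-Gadgets

Fix a hyperedge $e$ with $k\ge2$ nodes and an SCB splitting function. Let $w(i)$ be the penalty of an $i$-node subset, let $r=\lfloor k/2\rfloor$, and write $[r]=\{1,\dots,r\}$.

**The gadget.** The CB-gadget with parameters $(a,b)$ has two auxiliary nodes $e'$ and $e''$. It has an edge $e'\to e''$ of weight $ab$ and, for each $v\in e$, edges $v\to e'$ and $e''\to v$ of weight $a$. Suppose the nodes of $e$ on the source side of a cut form the set $A$. If we add to that side neither auxiliary node, both, only $e'$, or only $e''$, the cost is respectively

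$$a|A|,\qquad a|e\setminus A|,\qquad ab,\qquad ak.$$

The cheapest choice costs $a\min\{i,b\}$, where $i=\min\{|A|,|e\setminus A|\}\le r$. By symmetry, $\mathbf w_e(A)=w(i)$ for this same $i$. Both penalties vanish when $i=0$, so it suffices to compare them for $i\in[r]$.

**Lemma 2.1.** *There are $a_1,\dots,a_r\ge0$ such that*

$$w(i)=\sum_{j=1}^r a_j\min\{i,j\}\qquad\text{for all }i\in[r].\tag{3}$$

*Proof.* Put $d_j=w(j)-w(j-1)$ for $1\le j\le k$. For $j<k$, submodularity applied to two $j$-node sets with $j-1$ common nodes gives $d_j\ge d_{j+1}$. Together with symmetry, this gives $d_r\ge d_{k+1-r}=-d_r$. Hence the numbers

$$a_j=d_j-d_{j+1}\quad(j<r),\qquad a_r=d_r$$

are nonnegative. They satisfy $d_t=a_t+\dots+a_r$ for $t\in[r]$, so the sum $w(i)=d_1+\dots+d_i$ contains $a_j$ exactly $\min\{i,j\}$ times. ∎

For $I\subseteq[r]$ we write $a_I=\sum_{j\in I}a_j$. Gadgets of weight zero are always omitted.

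## 3 Sparsification via Threshold Rounding

**Proof of Theorem 1.2.** Divide $[r]$ into intervals from left to right, ending the interval that starts at $\ell$ at $\min\{r,\lfloor(1+\varepsilon)\ell\rfloor\}$. Each left endpoint after the first exceeds $1+\varepsilon$ times the previous one, so there are at most $\min\{r,1+\log_{1+\varepsilon}r\}$ intervals.

For each interval $I$, take one gadget with weight $a_I$ and threshold $u_I=\max I$. These parameters take $O(k)$ operations to compute, and the total penalty is

$$\hat w(i)=\sum_I\sum_{j\in I}a_j\min\{i,u_I\}.$$

Every $j\in I$ satisfies $j\le u_I\le(1+\varepsilon)j$. Comparing with (3) term by term, using (2), gives $w(i)\le\hat w(i)\le(1+\varepsilon)w(i)$. ∎

**Proof of Theorem 1.1.** Apply Theorem 1.2 to each hyperedge, giving every gadget its own auxiliary nodes. The minimum defining $\mathbf{cut}_{\hat G}(S)$ can then be taken separately in each gadget, and summing over hyperedges gives (1).

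For $0<\varepsilon\le1$ we have $\log_2(1+\varepsilon)\ge\varepsilon$, so a $k$-node hyperedge receives at most $1+\varepsilon^{-1}\log_2r\le\varepsilon^{-1}\log_2k$ gadgets. Each has two auxiliary nodes and $2k+1$ edges, which gives the stated size. ∎

Given the penalties $w(i)$, the construction runs in time linear in the size of its output, up to an additive $O(k)$ per hyperedge.

## 4 Improved Bounds on the Size of the Reduction

Rounding upward makes every term err in the same direction. If we round to an average, the errors cancel in all intervals but one.

**Lemma 4.1.** *Partition $[r]$ into intervals. For each interval $I$ with $a_I>0$, take a gadget with weight $a_I$ and threshold $\sum_{j\in I}ja_j/a_I$. Let $\hat w$ be the total penalty. If $i$ lies in the interval $I$, then*

$$\hat w(i)-w(i)=\min\Big\{\sum_{j\in I,\ j<i}a_j(i-j),\ \sum_{j\in I,\ j>i}a_j(j-i)\Big\}\ge0.\tag{4}$$

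*Proof.* An arbitrary interval $I$ contributes $\min\{\sum_{j\in I}a_ji,\sum_{j\in I}a_jj\}$ to $\hat w(i)$ and $\sum_{j\in I}a_j\min\{i,j\}$ to $w(i)$. The difference is the minimum in (4). If $i\notin I$, one of the two sums in that minimum is empty, so the difference is zero. ∎

### 4.1 The $O(\varepsilon^{-1/2}\log k)$ Upper Bound

By (4), the error is at most the width of an interval times its weight, so we keep both small. This balance is classical in the approximation of convex functions [7], and the same sum of normalized width and weight is used by Bu [2, Section 3]. Bu also reports a sharp result of Denktaş on relative approximation of concave functions on a real interval [2, Section 1.1]. We therefore make no priority claim for the rate $\varepsilon^{-1/2}$ as a fact about concave functions.

**Proof of Theorem 1.3, part 1.** Let $m=\lceil\varepsilon^{-1/2}\rceil$. Divide $[r]$ into the blocks $[B,2B)\cap[r]$, where $B\le r$ is a power of two. There are at most $\log_2k$ blocks, and we split each into at most $m$ intervals.

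Fix a block and let $M$ be the sum of its coefficients $a_j$. If $M=0$, keep the block whole; its error in (4) is zero. Otherwise, the function

$$\phi(j)=\frac{j-B}{B}+\frac{a_B+\dots+a_j}{M}$$

is increasing on the block, with values in $[0,2)$. Split the block according to the value of $\lfloor m\phi(j)/2\rfloor$.

Let $i$ lie in one of the resulting intervals, with right endpoint $u$. Set $x=(u-i)/B$ and $y=(a_{i+1}+\dots+a_u)/M$. Then $x+y=\phi(u)-\phi(i)<2/m$, so $xy\le1/m^2\le\varepsilon$. Also, $w(i)\ge BM$ by (3). The second sum in (4) now gives

$$\hat w(i)-w(i)\le xy\,BM\le\varepsilon w(i).\qquad∎$$

This matches the lower bound in [1, Theorem 4.3]. That theorem shows that $w(i)=\sqrt i$ requires $\Omega(\varepsilon^{-1/2}\log r)$ linear pieces, and hence that order of CB-gadgets, for small $\varepsilon\ge r^{-\delta}$ and fixed $\delta\in(0,2)$.

### 4.2 The Clique Function

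**Proof of Theorem 1.3, part 2.** For $w(i)=i(k-i)$ we have $d_j=k-2j+1$, so every $a_j\le2$. Put $h=\varepsilon k/4$, and partition $[r]$ according to the value of $q=\lfloor\sqrt{j/h}\rfloor$. Since $r/h\le2/\varepsilon$, there are at most $1+\sqrt{2/\varepsilon}$ intervals.

Let $i$ lie in the interval with index $q$, and let the integer $p$ be its distance to the nearer endpoint of that interval. Then

$$p^2\le(i-q^2h)\big((q+1)^2h-i\big)=hi-\big(i-q(q+1)h\big)^2\le hi.$$

By (4) and $i\le k/2$,

$$\hat w(i)-w(i)\le2(1+\dots+p)\le2p^2\le\varepsilon ik/2\le\varepsilon w(i).\qquad∎$$

**Sparsifying the complete graph.** The complete graph on $n$ nodes has the same cut function as a single hyperedge with the clique splitting function. Our partition has at most $n/2$ intervals. For $0<\varepsilon\le1$, the complete graph therefore has an $\varepsilon$-augmented cut sparsifier with at most $2n$ nodes and $O(n\varepsilon^{-1/2})$ edges.

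## 5 Conclusion and Discussion

The sparsification theorem of Benson, Kleinberg, and Veldt follows from the identity (3) and the inequality (2). The thresholds in Section 3 depend only on $k$ and $\varepsilon$, so one graph topology serves all SCB splitting functions on a given hyperedge. Its edge weights are linear in the penalties, and they are integers whenever the penalties are.

A separate contribution of [1] is an algorithm that finds the fewest CB-gadgets for a given splitting function. We do not reprove that result, and our families need not be the smallest possible. Our upper bounds do apply to any smallest family. They leave open whether gadgets of other shapes can achieve asymptotically fewer edges.

## Appendix A. Sparsification Without Symmetry

Decomposable submodular function minimization calls for penalties that need not be symmetric or vanish on uncut hyperedges [1, Appendix B]. The same two steps handle this case, using the one-node gadget of [1, 10].

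**Theorem A.1.** *Let $\varepsilon>0$ and $k\ge2$, and let $A\mapsto w(|A|)$ be nonnegative and submodular on a $k$-node set $e$. There is a directed graph on $e\cup\{s,t\}\cup\mathcal A$, with $|\mathcal A|\le\min\{k-1,\ 1+2\log_{1+\varepsilon}(k-1)\}$ and at most $2k(|\mathcal A|+1)$ edges, such that for all $A\subseteq e$,*

$$w(|A|)\le\min_{T\subseteq\mathcal A}\mathbf{dircut}(\{s\}\cup A\cup T)\le(1+\varepsilon)\,w(|A|).$$

*Proof.* For $0<j<k$, let $\rho_j=j/(k-j)$ and $c_j=2w(j)-w(j-1)-w(j+1)$. Submodularity gives $c_j\ge0$. For $0\le i\le k$ we claim that

$$w(i)=\frac{k-i}{k}\,w(0)+\frac ik\,w(k)+\sum_{j=1}^{k-1}\frac{c_j}{1+\rho_j}\min\{i,\ \rho_j(k-i)\}.\tag{5}$$

The $j$th minimum vanishes at $i=0$ and $i=k$, and its only change of slope is a drop of $1+\rho_j$ at $i=j$. The two sides of (5) thus have the same endpoint values and the same second differences, so they are equal.

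Inside each minimum, round $\rho_j$ up to the nearest number of the form $(k-1)(1+\varepsilon)^{-q}$, with $q\ge0$ an integer. By (2), each term grows by a factor between $1$ and $1+\varepsilon$. Since $1/(k-1)\le\rho_j\le k-1$, at most $\min\{k-1,\ 1+2\log_{1+\varepsilon}(k-1)\}$ rounded values occur. Collect the terms that share a rounded value.

A collected term $a\min\{i,\rho(k-i)\}$ is modeled by one auxiliary node $z$, with an edge $v\to z$ of weight $a$ and an edge $z\to v$ of weight $a\rho$ for each $v\in e$. Indeed, the two placements of $z$ cost $a|A|$ and $a\rho|e\setminus A|$. Finally, edges $s\to v$ of weight $w(0)/k$ and $v\to t$ of weight $w(k)/k$, for each $v\in e$, supply the first two terms of (5). ∎
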